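\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Data-driven MPC with exponential stability guarantees using EDMD without an invariant dictionary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calL}{\mathcal L}
\newcommand{\bX}{\mathbb X}
\newcommand{\bU}{\mathbb U}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: Bold, Gr\"une, Schaller and Worthmann proved that model predictive control with a bilinear surrogate from extended dynamic mode decomposition (EDMD) is practically stabilizing if the dictionary is Koopman invariant. We remove the invariance assumption and obtain exponential stability. The result holds with a monomial dictionary, at any sampling period, for every locally cost controllable, locally Lipschitz control-affine system whose drift is differentiable at the set point. It includes state constraints, needs no terminal conditions, and is uniform in the horizon. In general, the data are smoothed and multiplied by a cutoff function. For Sobolev regularity $s>1+n/2$ the cutoff suffices, and the proportional error has the optimal order in the polynomial degree. For analytic systems and short sampling periods the raw data suffice. Counterexamples show that differentiability cannot be dropped and that raw data may fail for long sampling periods.

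\section{Introduction}

Model predictive control (MPC) generates a feedback law by repeatedly solving optimal control problems, and therefore needs a model of the plant. Extended dynamic mode decomposition (EDMD;~\cite{WKR}) supplies one from data by compressing the Koopman operator, or its generator, to a finite-dimensional space of functions called the dictionary. For control-affine systems, the generator version gives a bilinear model. Finite-data bounds for this model were derived in~\cite{NPPSW,SWPPN}, where the projection error is controlled in $L^2$ only.

Bold, Gr\"une, Schaller and Worthmann~\cite[Theorem~10]{BGSW} showed that MPC with this surrogate and without terminal conditions is practically asymptotically stabilizing. Their key tool is an error bound proportional to the size of state and input. Besides cost controllability, they assume that the dictionary is invariant and that optimal predictions keep a fixed distance from the state constraints. Invariance is very restrictive. For instance, the polynomials of degree at most $p\geq1$ are invariant under $g\cdot\nabla$ only if $g$ is affine, as one sees by applying this operator to $x_l$ and $x_l^p$.

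Later work has strengthened the conclusion. Given a sufficiently small proportional error, asymptotic stability was shown in~\cite{SWSBM}, and exponential stability uniformly in the horizon in~\cite{MWPNG}, both without state constraints. State constraints are treated with terminal conditions in~\cite{SBKWM,HS}. In~\cite{SWSBM}, the error bound is verified without invariance for a kernel surrogate of systems that are control affine in discrete time. Sampled-data systems generally lack this structure, and the bound for the bilinear kernel surrogate of~\cite{SSBWA} tends to zero only together with the sampling period. For the surrogate of~\cite{BGSW} one has to control the exponential of a growing matrix that approximates an unbounded operator, and generator EDMD does not preserve exponential bounds on the semigroup in general~\cite{CGLFMD}. We know of no earlier proof that its proportional error becomes arbitrarily small at a fixed sampling period without invariance.

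This paper makes three contributions. First, we prove such error bounds for the monomials of degree at most $p$ and i.i.d.\ data. If the data are multiplied by a cutoff function, the error is $O(p^{1+n/2-s})$ for vector fields in $H^s$, $s>1+n/2$, and every sampling period. With additional smoothing, it tends to zero for all locally Lipschitz fields whose drift is differentiable at the origin. With raw data, it decays exponentially for analytic fields and short sampling periods. Second, we deduce recursive feasibility and exponential stability under state constraints, on every compact set of states that can be steered to the origin through the interior of the constraint set. The horizon condition is that of~\cite{BGSW}, one surrogate serves all horizons that satisfy it, and no distance from the constraints is assumed. Third, we show that the Sobolev rate is optimal, that differentiability of the drift cannot be dropped, and that the result for raw data fails for long sampling periods.

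Several tools are borrowed. The error analysis combines the energy method for spectral Galerkin schemes~\cite{CHQZ}, a commutator estimate of the type used for transport equations~\cite{BCD}, and the stability of random least squares~\cite{CDL}. The analytic case parallels short-time bounds for Carleman linearization~\cite{FP}. The MPC analysis uses the index $\alpha_N$ of~\cite{GPSW,W}, sublevel sets as in~\cite{BGW}, a growing constraint tightening as in~\cite{LAC,GMTT}, and truncation of the horizon as in~\cite{MWPNG}.

Section~\ref{sec:edmd} defines the surrogate. Section~\ref{sec:error} contains the error bounds and the problem formulation, and Section~\ref{sec:mpc} the main result, Theorem~\ref{thm:main}. Counterexamples follow in Section~\ref{sec:ex} and conclusions in Section~\ref{sec:concl}.

\medskip\noindent\textbf{Notation}: We write $\|\cdot\|$ for the Euclidean norm and for operator norms, $[a:b]=[a,b]\cap\mathbb Z$, and $|k|=\sum_l|k_l|$ for $k\in\mathbb Z^n$. The $e_i$ are the unit vectors, and $\Pi_p$ is the space of polynomials on $\R^n$ of total degree at most $p$. Operators act componentwise on vector-valued functions such as $\id(x)=x$. Constants $C$ may change from line to line, but depend neither on $p$ nor on the data.

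\section{Koopman-based surrogate models}\label{sec:edmd}

Consider the system
\begin{equation}\label{eq:sys}
\dot x=g^u(x):=g_0(x)+\sum_{i=1}^{n_c}u_ig_i(x)
\end{equation}
with locally Lipschitz $g_i:\R^n\to\R^n$ and $g_0(0)=0$. The constraint sets $\bX\subset\R^n$ and $\bU\subset\R^{n_c}$ are compact neighborhoods of the origin. Fix any $\Delta t>0$ such that the solution $x(t;\hat x,u)$ with constant input $u$ exists on $[0,\Delta t]$ for all $(\hat x,u)\in\bX\times\bU$. These solutions fill a compact set $\mathcal R$. The sampled-data system is
\[
x^+=f(x,u):=x(\Delta t;x,u).
\]
It satisfies $f(0,0)=0$ and has a Lipschitz constant $L_f$ on $\bX\times\bU$.

The data are the values $g_i(\xi_j)$ at points $\xi_1,\dots,\xi_d$ drawn independently and uniformly from a cube $\Omega\supseteq\bX$ centered at the origin. After scaling the state, $\Omega=[-1,1]^n$. We set
\[
\langle\varphi,\psi\rangle_\Omega=2^{-n}\int_\Omega\varphi\psi\,\mathrm dx,\qquad
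\langle\varphi,\psi\rangle_d=\frac1d\sum_{j=1}^d\varphi(\xi_j)\psi(\xi_j).
\]
The dictionary is $\Pi_p$ with $p\geq2$. Let $P$ and $P_d$ be the orthogonal projections onto $\Pi_p$ for these two products, so that $P_d$ is the least-squares fit.

Given vector fields $b_0,\dots,b_{n_c}$ with $b_0(0)=0$, define $b^u$ as in~\eqref{eq:sys}, and let $\calL^u=b^u\cdot\nabla$ be its Koopman generator. Generator EDMD computes from the values $b_i(\xi_j)$ the following operators on $\Pi_p$:
\begin{gather*}
A^0\varphi=P_d\calL^0\varphi-(P_d\calL^0\varphi)(0),\qquad A^{e_i}=P_d\calL^{e_i},\\
A^u=A^0+\sum\nolimits_iu_i(A^{e_i}-A^0).
\end{gather*}
Let $\Psi=(1,x_1,\dots,x_n,\dots)^\top$ list the monomials in $\Pi_p$, let $L_d^u$ be the matrix with $A^u\Psi=L_d^u\Psi$, and let $P_x$ select the entries $x_1,\dots,x_n$. The surrogate is
\begin{equation}\label{eq:surr}
\hat f(x,u)=P_xe^{\Delta tL_d^u}\Psi(x)=(e^{\Delta tA^u}\id)(x).
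\end{equation}
This is the model of~\cite{BGSW}. There, the first column of $L_d^0$ is required to vanish. We enforce this by setting it to zero after the regression, which is the subtraction in $A^0$.

We use three choices of the $b_i$. For the last two, we take $\Omega$ so large that $\mathcal R\subset\inte\Omega$. We then fix a closed cube $\Omega_0\subset\inte\Omega$ and a smooth function $\chi$ with support in $\Omega_0$ and $\chi=1$ on $\mathcal R$. This requires only a bound on $\mathcal R$.
\begin{itemize}
\item \emph{Raw data}: $b_i=g_i$, as in~\cite{BGSW}.
\item \emph{Tapered data}: $b_i=\chi g_i$.
\item \emph{Smoothed data}: $b_0=\chi(G_0-G_0(0))$ and $b_i=\chi G_i$ for $i\geq1$, where
\[
G_i(x)=\frac{2^n}{d}\sum_{j=1}^d\kappa_h(x-\xi_j)g_i(\xi_j),\qquad\kappa_h=h^{-n}\kappa(\cdot/h).
\]
Here $h>0$, and $\kappa\geq0$ is smooth, even, supported in the unit ball, and has integral one.
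\end{itemize}

The following property of the data points does not involve the system.

\begin{definition}
The data are \emph{$p$-regular} if the following hold.
\begin{itemize}
\item[(D1)] $|\langle\varphi,\psi\rangle_d-\langle\varphi,\psi\rangle_\Omega|\leq\frac1{2p}\|\varphi\|_\Omega\|\psi\|_\Omega$ for all $\varphi,\psi\in\Pi_{2p}$.
\item[(D2)] If $[0,\pi]^n$ is divided into $p^n$ congruent cubes, each contains at most $(\pi/p)^nd$ of the points $\theta_j=\arccos\xi_j$ (taken componentwise).
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:data}
There is $C_n$, depending only on $n$, such that the data are $p$-regular with probability at least $1-\delta$ whenever $\delta\in(0,1)$ and
\begin{equation}\label{eq:d}
d\geq C_n\,p^{2n+2}\log(2p/\delta).
\end{equation}
\end{lemma}
\begin{proof}
Let $G$ be the empirical Gram matrix of $M$ orthonormal functions whose squares sum to at most $\Lambda$ pointwise. The matrix Chernoff inequality gives $\mathbb P(\|G-I\|>\eta)\leq2M\exp(-\eta^2d/(3\Lambda))$ for $\eta\in(0,1)$, see~\cite[Theorem~1.1]{T} and~\cite{CDL}. For the Legendre basis of $\Pi_{2p}$, we have $M\leq(2p+1)^n$ and may take $\Lambda=(2p+1)^{2n}$. The choice $\eta=1/(2p)$ handles (D1). Each cube in (D2) has probability at most $q=(\pi/(2p))^n$. Hence it contains more than $2qd$ points with probability at most $e^{-qd/3}$. A union bound completes the proof.
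\end{proof}

By (D1), $\frac12\|\varphi\|_\Omega^2\leq\|\varphi\|_d^2\leq2\|\varphi\|_\Omega^2$ on $\Pi_{2p}$, so $P_d$ is well defined. We also need two classical inequalities for $\varphi\in\Pi_p$:
\begin{align}
\|(1-x_l^2)\partial_l\varphi\|_\Omega&\leq2p\|\varphi\|_\Omega,\label{eq:inv1}\\
\sup\nolimits_{\Omega_0}\big(|\varphi|+p^{-1}\|\nabla\varphi\|\big)&\leq Cp^{n/2}\|\varphi\|_\Omega.\label{eq:inv2}
\end{align}
The first holds because the Legendre operator $-\partial_l(1-x_l^2)\partial_l$ has the eigenvalues $k(k+1)$. The second follows by the Cauchy--Schwarz inequality, since the normalized Legendre polynomials satisfy $|\mathsf p_k|\leq C$ and $|\mathsf p_k'|\leq Ck$ on compact subsets of $(-1,1)$.

\section{Proportional error bounds without invariance and problem formulation}\label{sec:error}

The accuracy of a model is measured as follows.

\begin{definition}
A continuous map $f^\eps:\bX\times\bU\to\R^n$ is an \emph{$\eps$-surrogate} if
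\begin{equation}\label{eq:prop}
\|f(x,u)-f^\eps(x,u)\|\leq\eps(\|x\|+\|u\|)\qquad\forall\,(x,u)\in\bX\times\bU.
\end{equation}
\end{definition}

\subsection{Proportional error bounds for sampled-data systems}

For $u\in\bU$, let $w(t,\cdot)$ be the flow of $b^u$, and let $v(t,\cdot)=e^{tP_d\calL^u}\id$. In all cases below $b^u$ is $C^1$, so that $\partial_tw=\calL^uw$. We first reduce the proportional bound to estimates on $v$.

\begin{lemma}\label{lem:red}
Suppose that
\[
\|D_x(v-w)(t,x)\|\leq\eta\quad\text{and}\quad\|(P_d\calL^{e_i}v-\calL^{e_i}w)(t,0)\|\leq\eta
\]
for all $t\in[0,\Delta t]$, $i\in[1:n_c]$ and $x$ in the convex hull of $\bX$. Then
\[
\|\hat f(x,u)-w(\Delta t,x)\|\leq\eta\big(\|x\|+\sqrt{n_c}\,\Delta t\,\|u\|\big)\qquad\forall\,x\in\bX.
\]
\end{lemma}
\begin{proof}
Let $\hat v=e^{tA^u}\id$. The operators $A^u$ and $P_d\calL^u$ annihilate the constants and induce the same map on $\Pi_p/\R$. Hence $D_x\hat v=D_xv$. Since $(A^0\varphi)(0)=0$ for all $\varphi$, and $b_0(0)=0$, we get
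\[
\partial_t(\hat v-w)(t,0)=\sum\nolimits_iu_i\,(P_d\calL^{e_i}v-\calL^{e_i}w)(t,0).
\]
Integrate this over $[0,\Delta t]$, and then integrate $D_x(\hat v-w)(\Delta t,\cdot)$ from $0$ to $x$.
\end{proof}

To verify the hypotheses, we compare $v$ with $Fw$, where $F$ is a bounded linear map from $C(\Omega)$ into $\Pi_p$ with $F\id=\id$. Write $[\calL,F]=\calL F-F\calL$. Since $P_dF=F$, the polynomial $z=v-Fw$ satisfies
\begin{align}
\partial_tz&=P_d\calL^uz+P_d[\calL^u,F]w,\qquad z(0)=0,\label{eq:z1}\\
P_d\calL^{e_i}v-\calL^{e_i}w&=P_d\big(\calL^{e_i}z+[\calL^{e_i},F]w\big)+(F-I)\calL^{e_i}w.\label{eq:z2}
\end{align}
The purpose of the cutoff is to make~\eqref{eq:z1} stable uniformly in $p$.

\begin{lemma}\label{lem:stab}
Let $b$ be a Lipschitz vector field supported in $\Omega_0$, let $\calL=b\cdot\nabla$, and let the data be $p$-regular. Then, for $\varphi\in\Pi_p$ and $t\geq0$,
\[
\|\calL\varphi\|_d\leq Cp\|\varphi\|_d,\qquad\|e^{tP_d\calL}\varphi\|_d\leq e^{Ct}\|\varphi\|_d,
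\]
where $C$ depends only on $n$, $\Omega_0$ and the Lipschitz constant of $b$.
\end{lemma}
\begin{proof}
Write the $l$-th component of $b$ as $(1-x_l^2)\beta_l$, where $\beta_l$ is Lipschitz. Put $\varphi_l=(1-x_l^2)\partial_l\varphi\in\Pi_{p+1}$. Then $\calL\varphi=\sum_l\beta_l\varphi_l$, and the first claim follows from~\eqref{eq:inv1} and (D1).

Jackson's theorem provides $q_l\in\Pi_p$ with $\sup_\Omega|\beta_l-q_l|\leq C/p$. In the sequence
\[
\langle\varphi_l,\beta_l\varphi\rangle_d,\quad\langle\varphi_l,q_l\varphi\rangle_d,\quad\langle\varphi_l,q_l\varphi\rangle_\Omega,\quad\langle\varphi_l,\beta_l\varphi\rangle_\Omega,
\]
neighbors differ by at most $Cp^{-1}\|\varphi_l\|_\Omega\|\varphi\|_\Omega\leq C\|\varphi\|_d^2$. For the middle pair, this is (D1). As $b$ vanishes on $\partial\Omega$, we have $\langle\calL\varphi,\varphi\rangle_\Omega=-\frac12\langle\varphi\operatorname{div}b,\varphi\rangle_\Omega$. Thus $\langle P_d\calL\varphi,\varphi\rangle_d=\langle\calL\varphi,\varphi\rangle_d\leq C\|\varphi\|_d^2$, and Gronwall's inequality gives the second claim.
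\end{proof}

\begin{proposition}[Tapered data]\label{prop:sob}
Let $s>1+n/2$, and let $b_i\in H^s(\R^n)$ be supported in $\Omega_0$ with $b_0(0)=0$. For $p$-regular data,
\[
\|\hat f(x,u)-w(\Delta t,x)\|\leq Cp^{1+n/2-s}(\|x\|+\|u\|)\qquad\forall\,(x,u)\in\bX\times\bU,
\]
where $C$ depends on the $b_i$ only through a bound on their $H^s$-norms. In particular, if $g_i\in H^s_{\mathrm{loc}}$, tapered data yield an $\eps$-surrogate with $\eps=Cp^{1+n/2-s}$.
\end{proposition}
\begin{proof}
All estimates are uniform in $t\in[0,\Delta t]$ and $u\in\bU$. The function $y=w-\id$ is supported in $\Omega_0$ and solves $\partial_ty=b^u\cdot\nabla y+b^u$, $y(0)=0$. For $s>1+n/2$, the solution of this transport equation satisfies $\|y(t)\|_{H^s}\leq Ct\|b^u\|_{H^s}\exp(Ct\|b^u\|_{H^s})$, see~\cite[Theorems~3.14 and~3.19]{BCD}.

The substitution $x_l=\cos\theta_l$ identifies functions on $\Omega$ with functions on the torus $\mathbb T^n$ that are even in each variable. Each $\calL\in\{\calL^u,\calL^{e_1},\dots,\calL^{e_{n_c}}\}$ becomes $a\cdot\nabla_\theta$, where $a$ is obtained by dividing the $l$-th component of the vector field by $-\sin\theta_l$. Since $\Omega_0\subset\inte\Omega$, both $a$ and $w$ are bounded in $H^s(\mathbb T^n)$. In terms of Fourier coefficients, define
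\[
\tn{r}^2=\sum\nolimits_{k\in\mathbb Z^n}(1+|k|/p)^{2s}\|\hat r_k\|^2.
\]

\emph{Step 1.} We claim that
\begin{equation}\label{eq:samp}
\|r\|_d\leq C\tn r,\qquad\sup\nolimits_{\Omega_0}\|D_xr\|\leq Cp^{1+n/2}\tn r.
\end{equation}
The second bound follows from the Cauchy--Schwarz inequality, because $\sum_k(1+|k|/p)^{2-2s}\leq Cp^n$. For the first, write $r=\sum_{\nu\in\mathbb Z^n}e^{\mathrm ip\nu\cdot\theta}r_\nu$, where $r_\nu$ has frequencies in $[0:p-1]^n$. On each cube $J$ of (D2), the scaled Sobolev inequality gives
\[
\sup\nolimits_J\|r_\nu\|^2\leq Cp^n\sum\nolimits_{|\alpha|\leq n}p^{-2|\alpha|}\int_J\|\partial^\alpha r_\nu\|^2\,\mathrm d\theta.
\]
Summing over $J$ and using (D2), we get $d^{-1}\sum_j\|r_\nu(\theta_j)\|^2\leq C\|r_\nu\|^2_{L^2(\mathbb T^n)}$. Hence $\|r\|_d\leq C\sum_\nu\|r_\nu\|_{L^2(\mathbb T^n)}\leq C\tn r$, since $\sum_\nu(1+|\nu|)^{-2s}<\infty$.

\emph{Step 2.} Let $F$ be the Fourier multiplier with symbol
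\[
m(k)=\min\{1,\max\{0,2-2|k|/p\}\}.
\]
It maps functions on $\Omega$ into $\Pi_p$ and fixes $\id$. We claim that
\begin{equation}\label{eq:comm}
\tn{w-Fw}+\tn{[\calL,F]w}\leq Cp^{-s}.
\end{equation}
For the first term, this holds because $m(k)=1$ for $|k|\leq p/2$. The function $r=[\calL,F]w$ has the coefficients
\[
\hat r_k=\mathrm i\sum\nolimits_{j+l=k}(m(l)-m(k))\,(\hat a_j\cdot l)\,\hat w_l.
\]
A nonzero term has $\max\{|j|,|l|\}>p/4$, and so $1+|k|/p\leq6\max\{|j|,|l|\}/p$. Moreover,
\[
|m(l)-m(k)|\,|l|\leq4\min\{|j|,|l|\}.
\]
This is clear if $|l|\leq2|j|$. Otherwise $|k|\geq|l|/2$, so the left side vanishes for $|l|\geq2p$, and for $|l|<2p$ it is at most $(2|j|/p)|l|\leq4|j|$. Therefore
\[
(1+|k|/p)^s\|\hat r_k\|\leq Cp^{-s}\sum\nolimits_{j+l=k}\big(|j|^s|l|+|j||l|^s\big)\|\hat a_j\|\|\hat w_l\|.
\]
We have $\sum_l|l|\|\hat w_l\|\leq C\|w\|_{H^s}$, and likewise for $a$. Young's convolution inequality now yields~\eqref{eq:comm}.

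\emph{Step 3.} The projection $P_d$ is a contraction for $\|\cdot\|_d$. Thus Duhamel's formula for~\eqref{eq:z1}, Lemma~\ref{lem:stab}, \eqref{eq:samp} and~\eqref{eq:comm} give $\|z(t)\|_d\leq Cp^{-s}$. Applying~\eqref{eq:inv2} to $z$ and~\eqref{eq:samp} to $w-Fw$, we obtain
\[
\sup\nolimits_{\Omega_0}\|D_x(v-w)\|\leq Cp^{1+n/2-s}.
\]
The first term on the right of~\eqref{eq:z2} has components in $\Pi_p$ and empirical norm at most $Cp^{1-s}$. By~\eqref{eq:inv2}, its value at the origin is $O(p^{1+n/2-s})$. Since $H^{s-1}(\mathbb T^n)$ is an algebra, $\calL^{e_i}w$ is bounded in this space. The second term is therefore bounded by $C(\sum_{|k|>p/2}|k|^{2-2s})^{1/2}\leq Cp^{1+n/2-s}$. Lemma~\ref{lem:red} gives the asserted bound. For tapered data, $w(\Delta t,x)=f(x,u)$ on $\bX\times\bU$, because $\chi=1$ on $\mathcal R$.
\end{proof}

The bound holds for all fields $b_i$ at once. It can thus be applied to fields that depend on the data.

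\begin{proposition}[Smoothed data]\label{prop:lip}
Let $g_0$ be differentiable at the origin and $\eps>0$. For every sufficiently small $h$ there is $p_0$ such that, for each $p\geq p_0$, smoothed data yield an $\eps$-surrogate with probability tending to one as $d\to\infty$.
\end{proposition}
\begin{proof}
Let $\eta\in(0,1)$. For small $h$, the mean of $G_i$ equals $\kappa_h*g_i$ on $\Omega_0$, and this differs from $g_i$ by at most $Ch$. Write $g_0(x)=Dg_0(0)x+r(x)$, and put $\omega(\rho)=\sup_{0<\|x\|\leq\rho}\|r(x)\|/\|x\|$, which tends to zero with $\rho$. Since $\kappa_h$ reproduces linear maps,
\[
E(x):=(\kappa_h*g_0)(x)-(\kappa_h*g_0)(0)-g_0(x)=(\kappa_h*r)(x)-(\kappa_h*r)(0)-r(x).
\]
For $\|x\|\leq h$ we have $\|D(\kappa_h*r)(x)\|\leq C\omega(2h)$, and so $\|E(x)\|\leq C\omega(2h)\|x\|$. For $h\leq\|x\|\leq\sqrt h$, each of the three terms on the right is at most $2\omega(2\sqrt h)\|x\|$. On the rest of $\Omega_0$, $\|E(x)\|\leq Ch\leq C\sqrt h\|x\|$. Hence $\sup_{\Omega_0\setminus\{0\}}\|E(x)\|/\|x\|\to0$ as $h\to0$.

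Fix a small $h$ and any $s>1+n/2$. Each $G_i$ is an average of i.i.d.\ bounded random elements of the Hilbert space $H^s(\R^n)$. It therefore converges in probability to its mean in $H^s$, and so in $C^1$. Consequently, with probability tending to one,
\[
\|b^u(x)-\chi(x)g^u(x)\|\leq\eta(\|x\|+\|u\|)\qquad\forall\,x\in\R^n,\ u\in\bU.
\]
The fields $\chi g^u$ are uniformly Lipschitz, and $\|x(t;x,u)\|\leq C(\|x\|+\|u\|)$. Gronwall's inequality gives $\|w(\Delta t,x)-f(x,u)\|\leq C\eta(\|x\|+\|u\|)$ on $\bX\times\bU$, with $C$ independent of $h$ and $\eta$. We take $\eta$ with $C\eta\leq\eps/2$. Finally, $\|b_i\|_{H^s}\leq C(h)$ for all data. By Lemma~\ref{lem:data} and Proposition~\ref{prop:sob}, the remaining error $\hat f-w(\Delta t,\cdot)$ contributes at most $\eps/2$ for large $p$, with probability tending to one.
\end{proof}

For analytic systems, neither modification is needed if the sampling period is short. Here $\bX=\Omega$ is allowed, even if trajectories leave $\Omega$.

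\begin{proposition}[Raw data]\label{prop:ana}
Let the $g_i$ be real analytic in a neighborhood of $\Omega$. There are $\tau,\sigma,C>0$ such that, for $\Delta t\leq\tau$, raw $p$-regular data yield an $\eps$-surrogate with $\eps=Cpe^{-\sigma p/2}$.
\end{proposition}
\begin{proof}
Let $\calL$ stand for any of $\calL^u,\calL^{e_1},\dots,\calL^{e_{n_c}}$. For $u\in\bU$ and $t\leq\tau_0$ with $\tau_0$ small, the functions $g_i$, $w(t,\cdot)$ and $\calL w(t,\cdot)$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $\Omega$. Their Chebyshev series thus converge geometrically. Hence there is $\sigma>0$ such that each of them is within $Ce^{-3\sigma k}$ of $\Pi_k$, uniformly on $\Omega$, for all $k$.

Let $E_k$ be the orthogonal projection in $L^2(\Omega)$ onto the span of the tensor Legendre polynomials of total degree $k$, and put $\|\varphi\|_\sigma^2=\sum_ke^{2\sigma k}\|E_k\varphi\|_\Omega^2$. These polynomials and their derivatives grow polynomially in $k$, so
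\begin{equation}\label{eq:emb}
\|\varphi\|_{C^1(\Omega)}\leq C\|\varphi\|_{\sigma/2}.
\end{equation}
If $q$ is a polynomial of degree less than $|j-k|$, then $E_jqE_k=0$. Multiplication by a component $g$ of some $g_i$ therefore satisfies $\|E_jgE_k\|\leq Ce^{-3\sigma|j-k|}$. The formula
\[
\mathsf p_k'=\sum\nolimits_{j<k,\ k-j\text{ odd}}\sqrt{(2j+1)(2k+1)}\;\mathsf p_j
\]
shows that $E_j\partial_lE_k$ vanishes for $j\geq k$ and has norm at most $2k+1$ for $j<k$. Two applications of Young's convolution inequality give
\begin{equation}\label{eq:Lsig}
\|\calL\varphi\|_\sigma^2\leq C\sum\nolimits_kk^2e^{2\sigma k}\|E_k\varphi\|_\Omega^2.
\end{equation}

Next, $\|(I-P)\varphi\|_d\leq Ce^{-\sigma p}\|\varphi\|_\sigma$. To see this, use (D1) for the degrees $p<k\leq2p$ and~\eqref{eq:emb} for the degrees $k>2p$. From $P_d=P+P_d(I-P)$ we conclude
\[
\|P_d\varphi\|_\sigma\leq\|\varphi\|_\sigma+\sqrt2\,e^{\sigma p}\|(I-P)\varphi\|_d\leq C\|\varphi\|_\sigma.
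\]
With~\eqref{eq:Lsig}, this gives $\|P_d\calL\varphi\|_\sigma\leq C_1p\|\varphi\|_\sigma$ on $\Pi_p$ for some $C_1>0$.

Now take $F=P$. By the choice of $\sigma$ and~\eqref{eq:Lsig}, the functions $(I-P)w$, $(I-P)\calL w$ and $[\calL,P]w=(I-P)\calL w-\calL(I-P)w$ have $\sigma$-norm at most $Ce^{-\sigma p}$. Equation~\eqref{eq:z1} yields
\[
\|z(t)\|_\sigma\leq Ce^{(C_1t-\sigma)p}\leq Ce^{-\sigma p/2}\qquad\text{for }t\leq\tau:=\min\{\tau_0,\sigma/(2C_1)\}.
\]
By~\eqref{eq:z2} and~\eqref{eq:emb}, Lemma~\ref{lem:red} applies with $\eta=Cpe^{-\sigma p/2}$.
\end{proof}

\subsection{Problem statement}

Let $\ell(x,u)=x^\top Qx+u^\top Ru$ with symmetric positive definite $Q$ and $R$, and let $\ell^\star(x)=x^\top Qx$. Let $\bX_\rho$ be the set of points whose closed $\rho$-ball lies in $\bX$. In place of the constant constraint tightening of~\cite{BGSW}, we use
\[
\rho_k=(1-2^{-k})\sqrt\eps.
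\]

\begin{algorithm}[MPC with an $\eps$-surrogate and horizon $2\leq N\leq\infty$]\label{alg}
At each time $j\in\N_0$, with current state $x=x(j)$:
\begin{enumerate}
\item[(1)] Minimize $\sum_{0\leq k<N}\ell(x_k,u_k)$ subject to $x_0=x$ and
\[
u_k\in\bU,\qquad x_{k+1}=f^\eps(x_k,u_k)\in\bX_{\rho_{k+1}}\qquad(0\leq k<N).
\]
\item[(2)] Let $u(j)$ be the first input of any minimizer, and apply it to the plant: $x(j+1)=f(x(j),u(j))$.
\end{enumerate}
\end{algorithm}

Denote the optimal value by $V_N^\eps(x)$, with $\inf\emptyset=\infty$. If it is finite, it is attained, since the feasible inputs form a compact set in the product topology and the cost is lower semicontinuous.

For $k\in\N\cup\{\infty\}$ and $x\in\bX$, let $V_k(x)$ be the infimum of the $k$-step cost of the \emph{plant}, taken over inputs in $\bU$ that keep all successor states in $\inte\bX$. The set
\[
\mathcal D=\{x\in\bX:V_\infty(x)<\infty\}
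\]
is the largest set from which any controller can achieve finite cost without touching the boundary of $\bX$. Our aim is to stabilize each compact subset of $\mathcal D$ under the following hypothesis.

\begin{assumption}[Local cost controllability]\label{ass}
There is $\gamma$ such that $V_\infty\leq\gamma\ell^\star$ in a neighborhood of the origin.
\end{assumption}

Trajectories of small cost stay near the origin, so this follows from the cost controllability assumed in~\cite{BGSW}. For a level $c>0$, put
\begin{equation}\label{eq:B}
B_k=\sup_{x\in\bX\setminus\{0\}}\frac{\min\{V_k(x),c\}}{\ell^\star(x)},\qquad B=B_\infty+1.
\end{equation}
Assumption~\ref{ass} gives $1\leq B_1\leq B_2\leq\dots\leq B_\infty<\infty$. The index used in~\cite[Theorem~10]{BGSW}, formed with these growth bounds, is
\begin{equation}\label{eq:alpha}
\alpha_N=1-(B_N-1)\frac{\pi_N}{1-\pi_N},\qquad\pi_N=\prod_{i=2}^N\Big(1-\frac1{B_i}\Big).
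\end{equation}
It satisfies $\alpha_N\leq1$ and $\alpha_N\to\alpha_\infty:=1$.

\section{Exponential stability of surrogate-based MPC}\label{sec:mpc}

Throughout this section, Assumption~\ref{ass} holds, and $\eps\leq1$ is so small that $0\in\bX_{\sqrt\eps}$. Let $(y_k)$ be a trajectory of $f^\eps$, and let $(x_k)$ be a trajectory of $f$ or of $f^\eps$ with the same inputs. If $x_k,y_k\in\bX$, then~\eqref{eq:prop} gives
\begin{equation}\label{eq:dev}
\|y_{k+1}-x_{k+1}\|\leq(L_f+1)\|y_k-x_k\|+2\eps(\|x_k\|+\|u_k\|).
\end{equation}

We first show that the surrogate inherits the growth bounds, uniformly in the horizon. Let $W_k^\eps$ be the optimal value of the $k$-step surrogate problem in which all successor states must lie in $\bX_{\sqrt\eps}$. Then $V_k^\eps\leq W_k^\eps\leq W_\infty^\eps$ and $W_\infty^\eps(0)=0$.

\begin{proposition}\label{prop:cc}
\begin{enumerate}
\item[(a)] For $c>0$ and $\vartheta\in(0,1]$ there is $\eps_0>0$ such that every $\eps$-surrogate with $\eps\leq\eps_0$ satisfies
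\[
\min\{W_k^\eps(x),c\}\leq(B_k+\vartheta)\ell^\star(x)\qquad\forall\,x\in\bX,\ k\in\N\cup\{\infty\}.
\]
\item[(b)] Let $k\in\N\cup\{\infty\}$, $x^\nu\to x$ in $\bX$, and $\eps_\nu\to0$. For any sequence of $\eps_\nu$-surrogates, $\limsup_\nu W_k^{\eps_\nu}(x^\nu)\leq V_k(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Part (b) for finite $k$.} Take inputs admissible in the definition of $V_k(x)$, and apply them to the surrogates starting at $x^\nu$. By induction and~\eqref{eq:dev}, the predicted successor states converge to those of the plant, which lie in $\inte\bX$. They are thus feasible for large $\nu$, and the costs converge.

\emph{Part (a) for a fixed finite $k$.} Suppose the inequality fails along $\eps_\nu\to0$ and $x^\nu\to x$. Then $x^\nu\neq0$ for large $\nu$. The case $x\neq0$ contradicts (b) and~\eqref{eq:B}. If $x=0$, then eventually $B_k\ell^\star(x^\nu)<c$, so there are inputs with plant cost at most $(B_k+\vartheta/2)\ell^\star(x^\nu)$. These inputs and the corresponding states are $O(\|x^\nu\|)$. By~\eqref{eq:dev}, the surrogate states differ from them by $O(\eps_\nu\|x^\nu\|)$. Hence they are feasible for large $\nu$, with cost at most $(B_k+\vartheta/2+o(1))\ell^\star(x^\nu)$. This is again a contradiction.

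\emph{Part (a) for all $k$.} Choose an integer $K>B$ with $B^2/(K-B)\leq\vartheta/2$. Choose $\eps_0$ such that (a) holds with $\vartheta/2$ for all $k\leq K$. Let $k>K$ and $\beta=B_K+\vartheta/2\leq B$. We may assume $0<\beta\ell^\star(x)<c$, as the claim is trivial otherwise. Then $W_K^\eps(x)\leq\beta\ell^\star(x)$. An optimal trajectory therefore contains a state $x_j$, $1\leq j<K$, with $\ell^\star(x_j)\leq(B/K)\ell^\star(x)$. Restarting at this state and iterating, we obtain
\[
W_k^\eps(x)\leq W_\infty^\eps(x)\leq\frac{\beta\,\ell^\star(x)}{1-B/K}\leq(B_K+\vartheta)\ell^\star(x)\leq(B_k+\vartheta)\ell^\star(x).
\]

\emph{Part (b) for $k=\infty$.} Take a plant trajectory $(x_j)$ admissible for $V_\infty(x)$ with finite cost $J$, so that $x_j\to0$. Apply its first $j$ inputs to the surrogates, and then use (a). For large $j$, this gives $\limsup_\nu W_\infty^{\eps_\nu}(x^\nu)\leq J+B\ell^\star(x_j)$. Let $j\to\infty$ and take the infimum over $J$.
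\end{proof}

For the exact model $f^\eps=f$, we have $V_\infty\leq W_\infty^\eps$. By (b), $V_\infty$ is thus upper semicontinuous, and so it is bounded on compact subsets of $\mathcal D$. We next obtain feasibility and decrease of the value function from a single inequality.

\begin{proposition}\label{prop:mpc}
Let $S\subset\mathcal D$ be compact, $c>\sup_SV_\infty$ and $\theta\in(0,1)$. There is $\eps_0>0$ such that the following holds for every $\eps$-surrogate with $\eps\leq\eps_0$, every horizon $2\leq N\leq\infty$ with $\alpha_N>\theta$, and every $x(0)\in S$. Algorithm~\ref{alg} is feasible at all times, $x(j)\in\inte\bX$ for $j\geq1$, and
\begin{gather}
\ell^\star(x(j))\leq B\Big(1-\frac{\alpha_N-\theta}{B}\Big)^j\ell^\star(x(0))\qquad\forall\,j\in\N_0,\label{eq:exp}\\
(\alpha_N-\theta)\sum\nolimits_{j\geq0}\ell(x(j),u(j))\leq V_N^\eps(x(0)).\label{eq:perf}
\end{gather}
\end{proposition}
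\begin{proof}
For an integer $K\geq2$ and $\vartheta\in(0,1]$, put $\hat B_k=B_k+\vartheta\leq B$, $N'=\min\{N,K\}$, and
\[
\hat\pi_N=\prod_{j=1}^{N'-1}\Big(1-\frac1{\hat B_{N-j+1}}\Big),\qquad\Gamma_N=(\hat B_N-1)\frac{\hat\pi_N}{1-\hat\pi_N}.
\]
For $N>K$ we have $\hat\pi_N\leq(1-1/B)^{K-1}$. Fix $K$ so that $\Gamma_N\leq\theta/2$ for all such $N$ and all $\vartheta$. For $N\leq K$, $\Gamma_N\to1-\alpha_N$ as $\vartheta\to0$. We can therefore fix $\vartheta$ such that
\begin{equation}\label{eq:Gamma}
\Gamma_N\leq1-\alpha_N+\theta/2\qquad\text{for all }2\leq N\leq\infty.
\end{equation}
Take $\eps_0$ from Proposition~\ref{prop:cc}(a). By part (b) and compactness, we may also assume that $W_\infty^\eps<c$ on $S$ for all $\eps$-surrogates with $\eps\leq\eps_0$.

Let $x\in\bX$ satisfy $V_N^\eps(x)<c$, and let $(x_k,u_k)$ be an optimal prediction. Put $\lambda_k=\ell(x_k,u_k)$ and $T_j=\sum_{j\leq k<N}\lambda_k$. Proposition~\ref{prop:cc}(a) gives
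\begin{equation}\label{eq:T}
\ell^\star(x)\leq T_0=V_N^\eps(x)\leq\hat B_N\ell^\star(x),\qquad T_1\leq(\hat B_N-1)\lambda_0.
\end{equation}
Let $y_1=f(x,u_0)$ be the true successor, and let $y_{k+1}=f^\eps(y_k,u_k)$. We have $\lambda_k\leq B\lambda_0$ and $\lambda_0<c$. After reducing $\eps_0$, induction with~\eqref{eq:prop} and~\eqref{eq:dev} shows, for $k\in[1:N'-1]$, that
\begin{equation}\label{eq:tube}
\|y_k-x_k\|\leq C_K\eps\sqrt{\lambda_0}<2^{-K}\sqrt\eps\leq\rho_k-\rho_{k-1},\qquad\text{hence }y_k\in\bX_{\rho_{k-1}}.
\end{equation}
Here $C_K$, like $C_K'$ below, is independent of $N$, $x$ and the surrogate. The strict inequality also gives $y_1\in\inte\bX$.

For $j\in[1:N'-1]$, consider the prediction from $y_1$ that uses $u_1,\dots,u_{j-1}$ and then any inputs feasible for $W_{N-j+1}^\eps(y_j)$. By~\eqref{eq:tube}, it is feasible in Algorithm~\ref{alg}. Thus $V_N^\eps(y_1)\leq\sum_{k=1}^{j-1}\ell(y_k,u_k)+W_{N-j+1}^\eps(y_j)$, where the right side may be infinite. Truncating at $c$ and using Proposition~\ref{prop:cc}(a) and~\eqref{eq:tube}, we get
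\[
\min\{V_N^\eps(y_1),c\}\leq\sum_{k=1}^{j-1}\lambda_k+\hat B_{N-j+1}\lambda_j+C_K'\eps\lambda_0.
\]
With $\Delta=\min\{V_N^\eps(y_1),c\}-T_1-C_K'\eps\lambda_0$ and $\lambda_j=T_j-T_{j+1}$, this is equivalent to
\[
T_{j+1}+\Delta\leq\big(1-1/\hat B_{N-j+1}\big)(T_j+\Delta).
\]
Iterating and using $T_{N'}\geq0$ gives $\Delta\leq\hat\pi_N(T_1+\Delta)$. Hence $\Delta\leq\Gamma_N\lambda_0$ by~\eqref{eq:T}. Reduce $\eps_0$ so that $C_K'\eps_0\leq\theta/2$. Then~\eqref{eq:Gamma} yields
\[
\min\{V_N^\eps(y_1),c\}\leq V_N^\eps(x)-(\alpha_N-\theta)\lambda_0<c.
\]
The minimum on the left must therefore equal $V_N^\eps(y_1)$. So the set $\{V_N^\eps<c\}$, which contains $S$, is invariant for the closed loop, and on it
\[
V_N^\eps(f(x,u_0))\leq V_N^\eps(x)-(\alpha_N-\theta)\ell(x,u_0).
\]
Together with~\eqref{eq:T} this proves~\eqref{eq:exp}, and summation proves~\eqref{eq:perf}.
\end{proof}

The main result now follows from the error bounds of Section~\ref{sec:error}.

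\begin{theorem}[Exponential stability of EDMD-based MPC]\label{thm:main}
Consider system~\eqref{eq:sys} with any sampling period for which $f$ is defined on $\bX\times\bU$. Let $g_0$ be differentiable at the origin, and let Assumption~\ref{ass} hold. Let $S\subset\mathcal D$ be compact, $c>\sup_SV_\infty$ and $\theta,\delta\in(0,1)$. Then there is $\eps_0>0$ with the following property. For $\eps\in(0,\eps_0]$, run Algorithm~\ref{alg} with the surrogate~\eqref{eq:surr}, built in one of these ways:
\begin{enumerate}
\item[(i)] from smoothed data, where $h$ is small enough, then $p$ large enough, and then $d$ large enough;
\item[(ii)] if $g_i\in H^s_{\mathrm{loc}}$ with $s>1+n/2$, from tapered data with $p\geq C\eps^{-1/(s-1-n/2)}$ and $d$ as in~\eqref{eq:d};
\item[(iii)] if the $g_i$ are analytic near $\Omega$ and $\Delta t\leq\tau$, with $\tau$ from Proposition~\ref{prop:ana}, from raw data with $p\geq C\log(2/\eps)$ and $d$ as in~\eqref{eq:d}.
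\end{enumerate}
With probability at least $1-\delta$, simultaneously for all $x(0)\in S$ and all horizons $2\leq N\leq\infty$ with $\alpha_N>\theta$, the algorithm is feasible at all times, the closed loop satisfies the constraints, and the estimates~\eqref{eq:exp} and~\eqref{eq:perf} hold.
\end{theorem}
\begin{proof}
Take $\eps_0$ from Proposition~\ref{prop:mpc}. The map $\hat f$ is an $\eps$-surrogate with probability at least $1-\delta$. This follows from Proposition~\ref{prop:lip} in case (i), and from Lemma~\ref{lem:data} with Proposition~\ref{prop:sob} or~\ref{prop:ana} in cases (ii) and (iii). On this event, Proposition~\ref{prop:mpc} applies.
\end{proof}

Since $\mathcal D$ is a neighborhood of the origin, $S$ may be chosen to be one, and~\eqref{eq:exp} is then exponential stability. Since $\alpha_N\to1$, a single small $\theta$ covers all horizons with $\alpha_N>0$. By~\eqref{eq:perf} and Proposition~\ref{prop:cc}(b), the closed-loop cost from each $x(0)\in S$ tends to the optimal value $V_\infty(x(0))$ as $N\to\infty$ and $\eps\to0$, in any order.

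If a $C^1$ dictionary containing the coordinates is invariant under the generators, then the $g_i$ are $C^1$. Theorem~\ref{thm:main} thus applies to all systems treated in~\cite{BGSW}. The growth of the $\rho_k$ enters only in~\eqref{eq:tube}. If optimal predictions keep a fixed distance from the constraints, as assumed in~\cite{BGSW}, the same proof therefore works with the constant tightening used there.

\section{Counterexamples}\label{sec:ex}

Three examples show where Theorem~\ref{thm:main} cannot be improved. The first concerns the restriction on $\Delta t$ in case (iii). Let $n=n_c=1$ and
\[
g_0(x)=-x+2x^3,\qquad g_1=0,\qquad\bX=[-\tfrac12,\tfrac12],\qquad\Omega=[-1,1].
\]
Then $|f(x,u)|\leq e^{-\Delta t/2}|x|$ on $\bX$. Hence $\mathcal R=\mathcal D=\bX$, and case (ii) applies for every $\Delta t$.

\begin{proposition}
For this system there is $\tau_1$ with the following property. For all $\Delta t\geq\tau_1$ and $p\geq8$ there is $x\in\bX$ such that, with raw data, almost surely $\lim_{d\to\infty}\min_{u\in\bU}|\hat f(x,u)|\geq2^p$. In particular, for large $d$, Algorithm~\ref{alg} is infeasible at $x$ for every horizon.
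\end{proposition}
\begin{proof}
Let $\calL=g_0\partial_x$. Almost surely, $P_d\calL\to P\calL$ on $\Pi_p$. The operator $P\calL$ preserves the odd polynomials, and on them it equals the limit of $A^u$ for every $u$. Thus $\hat f(\cdot,u)\to\varphi:=e^{\Delta tP\calL}\id$, uniformly on $\bX\times\bU$. Since $g_0(\pm1)=\pm1$ and $g_0'\leq5$ on $\Omega$, integration by parts gives
\[
\langle\calL\mathsf p_k,\mathsf p_k\rangle_\Omega=k+\tfrac12-\tfrac12\langle g_0'\mathsf p_k,\mathsf p_k\rangle_\Omega\geq k-2.
\]
Taking the trace over odd $k\leq p$, we see that the restriction of $P\calL$ to odd polynomials has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\geq p/2-2\geq p/4$. By~\eqref{eq:Lsig}, $|\lambda|\leq Cp$.

Let $\Lambda\neq0$ be a complex linear functional on the odd polynomials in $\Pi_p$ with $\Lambda P\calL=\lambda\Lambda$. For odd $k\leq p-2$, we have $2k\Lambda(x^{k+2})=(\lambda+k)\Lambda(x^k)$. Hence $\Lambda(x)\neq0$, and we normalize $\Lambda(x)=1$. Then
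\[
|\Lambda(x^k)|\leq\prod\nolimits_{j=1}^p(1+Cp/j)\leq(e(1+C))^p.
\]
Expanding $\varphi$ in the Chebyshev polynomials of $\bX$ shows that the moduli of its monomial coefficients sum to at most $C^p\max_\bX|\varphi|$. Thus, with $C_2$ independent of $p$ and $\Delta t$,
\[
e^{p\Delta t/4}\leq|e^{\lambda\Delta t}|=|\Lambda(\varphi)|\leq C_2^p\max\nolimits_\bX|\varphi|.
\]
The claim follows with $\tau_1=4\log(2C_2)$.
\end{proof}

Next, no polynomial surrogate, however computed, has a better worst-case order than the one in Proposition~\ref{prop:sob}.

\begin{proposition}
Let $\bX=[-\frac12,\frac12]^n$ and $s>1+n/2$. There are $C,c_0>0$ such that for every $p$ there is a drift $g_0$ supported in $\bX$, with $g_0(0)=0$ and $\|g_0\|_{H^s}\leq C$, for which
\[
\sup_{x\in\bX\setminus\{0\}}\frac{\|f(x,0)-\varphi(x)\|}{\|x\|}\geq c_0p^{1+n/2-s}\qquad\forall\,\varphi\in(\Pi_p)^n.
\]
\end{proposition}
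\begin{proof}
Take a smooth $\zeta$ supported in the unit ball with $0\leq\zeta\leq1=\zeta(0)$. Put $h=1/(12p)$, $\lambda=h^{s-1-n/2}$ and $g_0(x)=\lambda\zeta(x/h)x$. By scaling, $\|g_0\|_{H^s}\leq C$. The function $H(y)=f_1(ye_1,0)/y-1$, extended continuously to $y=0$, satisfies $0\leq H\leq H(0)=e^{\lambda\Delta t}-1$ and $H(h)=0$.

Suppose the supremum is at most $H(0)/4$. Then $q(y)=\varphi_1(ye_1)/y-1$ is a polynomial of degree less than $p$, with $|q|\leq2H(0)$ on $[-\frac12,\frac12]$ and $q(0)-q(h)\geq H(0)/2$. Bernstein's inequality gives $|q'|\leq5pH(0)$ on $[-\frac14,\frac14]$, so $q(0)-q(h)\leq5H(0)/12$. This is a contradiction. Hence the supremum exceeds $H(0)/4\geq\lambda\Delta t/4$.
\end{proof}

Finally, differentiability of the drift at the origin cannot be omitted.

\begin{proposition}
Let $n=n_c=1$, $\Delta t=1$ and $g_1=1$. Let $g_0(x)=3x\sin^2(\log\log(1/|x|))$ for $0<|x|\leq1/e$, and $g_0=0$ elsewhere. This system is Lipschitz and satisfies Assumption~\ref{ass}. However, for no finite horizon and no $C^1$ model with $\hat f(0,0)=0$ is Algorithm~\ref{alg} locally exponentially stabilizing.
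\end{proposition}
\begin{proof}
The drift is continuous, and $|g_0'|\leq6$ for $x\neq0$. For small $x>0$ and $u=-4x$, we have $g_0(y)+u\leq-x$ whenever $y\leq x$. Hence $f(x,-4x)\leq0<f(x,0)$, and some $|u|\leq4|x|$ gives $f(x,u)=0$. The case $x<0$ is symmetric. This proves Assumption~\ref{ass}.

Suppose the algorithm were locally exponentially stabilizing, with $\eps$ so small that the tightened constraint sets are neighborhoods of the origin. Comparison with zero inputs shows that the optimal surrogate cost is $O(x^2)$, so the optimal inputs are $O(|x|)$. After division by $x$, they converge as $x\to0$ to the unique minimizer of the linear-quadratic problem for the linearized model. The feedback therefore has the form $\mu(x)=-kx+o(|x|)$ for some $k\in\R$.

Choose $r_\nu\to0$ such that $\sin^2(\log\log(1/r_\nu))$ is always $0$, or always $1$. Then $g_0(r_\nu y)/r_\nu$ converges locally uniformly to $0$, or to $3y$. The rescaled closed-loop maps $f(r_\nu y,\mu(r_\nu y))/r_\nu$ accordingly converge locally uniformly to
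\[
(1-k)y\qquad\text{or}\qquad\big(1+(1-k/3)(e^3-1)\big)y.
\]
An exponential estimate is invariant under scaling and passes to both limits. The first requires $k<2$ and the second $k>3$, a contradiction.
\end{proof}

Here, as in the proof, the algorithm is understood with a tightening that leaves the origin in the interior of the constraints, which is the case for all small $\eps$.

\section{Conclusions}\label{sec:concl}

Bilinear generator EDMD with monomials attains arbitrarily small proportional errors at a fixed sampling period, without any invariance of the dictionary. The resulting MPC scheme is recursively feasible and exponentially stabilizing on every compact subset of $\mathcal D$, uniformly in the horizon. Some modification of the raw data is necessary for long sampling periods, and a cutoff achieves the optimal order in the degree for $s>1+n/2$.

As in~\cite{BGSW}, the data are exact values of the vector fields, and the thresholds depend on the unknown system. In cases (i) and (ii), the data must also cover the states visited between sampling instants. We do not claim that the sample size~\eqref{eq:d} is optimal, and we have not decided whether smoothing can be omitted for all $C^1$ systems.

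\end{document}
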